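\documentclass[leqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dom}{\operatorname{dom}}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Vafa-Witten Inequality for Twisted Spectral Triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

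\begin{abstract}
This paper gives a short proof of the Vafa-Witten inequality of Ponge and Wang for twisted spectral triples satisfying Poincar\'e duality. We compress the coupled Dirac operator by idempotents of the dual algebra, and one algebraic identity replaces all use of metrics and connections over that algebra. The bound is explicit and the ribbon hypothesis disappears. The module is required to have a non-torsion $K$-theory class. The original proof uses this condition tacitly, and we show that the inequality is false without it. As an application we sharpen the bound for pseudo-inner twistings.
\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to give a short proof of the main theorem of Ponge-Wang~\cite[Theorem~10.1]{PW}, which extends the inequality of Vafa-Witten~\cite{VW} to the twisted spectral triples of Connes-Moscovici~\cite{CM1}.

On a closed Riemannian spin manifold, couple the Dirac operator with a Hermitian connection $\nabla$ on a nonzero Hermitian vector bundle. Vafa and Witten found that the eigenvalue closest to zero satisfies
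\begin{equation*}
 |\lambda_1(D_\nabla)|\leq C,
\end{equation*}
where $C$ depends on neither the bundle nor the connection (see also~\cite{At}). Their method is to tensor with an auxiliary bundle that makes the index nonzero, to complete it to a trivial bundle, and to compare the resulting connection with the flat one. Sharp estimates have been obtained in this way (see, e.g., \cite{Ba,Go}). Moscovici~\cite{Mo} recognized that the auxiliary bundles come from Poincar\'e duality, and he carried the inequality over to spectral triples.

Ponge and Wang follow this method for a twisted spectral triple $(\cA_1,\cH,D)_{\sigma_1}$ with $\sigma_1(a)=kak^{-1}$ and with a Poincar\'e dual $(\cA_2,\cH,D)_{\sigma_2}$. Theirs is the only proof in the twisted setting that we know of. They put $\sigma_2$-Hermitian structures and connections on the auxiliary modules and on their complements, and for this they assume that $\sigma_2$ has a suitable square root (the \emph{ribbon} condition). They also need tensor products of $\sigma$-connections, an index formula for $\sigma$-connections, a max-min principle, and a norm estimate on tensor products.

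The proof given here uses none of these tools. It shows that
\begin{equation}\label{eq:intro}
 |\lambda_1(D_\nabla)|\leq \|k^{-1}\|\max_j\big\|[D,f_j]_{\sigma_2}\big\|,
\end{equation}
where $f_1,\dots,f_N$ are any idempotents whose classes span $K_0(\cA_2)\otimes\Q$, and $\sigma_2$ need not be ribbon (Theorem~\ref{thm:main}).

One correction to the statement in~\cite{PW} is unavoidable. The inequality is asserted there for all modules $\cE$, but the last paragraph of the proof needs $[\cE]\neq0$ in $K_0(\cA_1)\otimes\Q$. We include this condition, since the assertion is false without it (Proposition~\ref{prop:counter}). If $\cA_1$ has a faithful positive trace, as in the applications of~\cite{PW} to manifolds, noncommutative tori and discrete groups, the condition just says that $\cE\neq0$.

The idea is the following. The algebra $\cA_2$ already acts on the Hilbert space of the coupled operator $T$. For an idempotent $f$ over $\cA_2$, the twisted commutator $R=Tf-\sigma_2(f)T$ does not involve the connection, and
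\begin{equation*}
 \sigma_2(f)Tf=(T-R)f=\sigma_2(f)(T+R).
\end{equation*}
If $\|R\|<|\lambda_1(T)|$, then $T\pm R$ are invertible. The second expression then shows that the compression $\sigma_2(f)Tf$ is injective, and the third that it is surjective. Hence $f$ pairs trivially with $\cE$, and Poincar\'e duality gives~(\ref{eq:intro}). The same identity improves the bound of~\cite[Theorem~10.3]{PW} for pseudo-inner twistings (Theorem~\ref{thm:pseudo}).

Bounding an eigenvalue by means of a nonzero index is the idea of Vafa and Witten, and our use of Poincar\'e duality is that of~\cite{Mo,PW}. The principle that a spectral gap forces slowly varying projections to pair trivially is familiar from Gromov's work~\cite{Gr} and from quantitative $K$-theory (see, e.g., \cite{WXYZ}). The identity above is a variant of the classical argument that idempotents at distance less than $1$ have isomorphic ranges~\cite[I.4.6]{Ka}, the idempotents here being $TfT^{-1}$ and $\sigma_2(f)$. Our contribution is to observe that this argument suffices for the twisted theorem.

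Section~\ref{sec:TST} recalls twisted spectral triples and their Poincar\'e duality. Section~\ref{sec:conn} puts the coupled operator in matrix form and proves that it is selfadjoint. The inequality is proved in Section~\ref{sec:main}. Section~\ref{sec:appl} contains the counterexample and the application. From~\cite{PW} we take only the definitions.

\section{Twisted Spectral Triples. Poincar\'e Duality}\label{sec:TST}
In this section, we set up the notions that appear in the hypotheses of the main theorem.

\begin{definition}[\cite{CM1}]
A twisted spectral triple $(\cA,\cH,D)_\sigma$ is made of
\begin{enumerate}
\item a graded Hilbert space $\cH=\cH^+\oplus\cH^-$ and a unital $*$-algebra $\cA$ of even bounded operators on it,
\item an automorphism $\sigma$ of $\cA$ with $\sigma(a)^*=\sigma^{-1}(a^*)$,
\item an odd selfadjoint operator $D$ with compact resolvent, such that each $a\in\cA$ preserves $\dom D$ and $[D,a]_\sigma:=Da-\sigma(a)D$ is bounded.
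\end{enumerate}
It is ordinary if $\sigma=\operatorname{id}$. It has finite topological type if $\dim K_0(\cA)\otimes\Q<\infty$.
\end{definition}

As in~\cite{PW}, we assume that $\cA$ is closed under holomorphic functional calculus. We write $\cV=\cV^+\oplus\cV^-$ for $\dom D$ with its graph norm, so that the inclusion $\cV\to\cH$ is compact. Operators on $\cH$ act diagonally on $\cH^q$, and $\sigma$ acts entrywise on matrices. The span $\Omega^1_{D,\sigma}(\cA)$ of the operators $a[D,b]_\sigma$, $a,b\in\cA$, is an $\cA$-bimodule of odd bounded operators.

Consider two twisted spectral triples $(\cA_1,\cH,D)_{\sigma_1}$ and $(\cA_2,\cH,D)_{\sigma_2}$ such that
\begin{equation}\label{eq:order}
 [a,b]=0\quad\text{and}\quad [[D,a]_{\sigma_1},b]_{\sigma_2}=0\qquad\text{for all $a\in\cA_1$, $b\in\cA_2$}.
\end{equation}
These conditions give
\begin{equation}\label{eq:forms}
 \alpha b=\sigma_2(b)\alpha\qquad\text{for all $\alpha\in\Omega^1_{D,\sigma_1}(\cA_1)$, $b\in\cA_2$}.
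\end{equation}
Idempotents $e\in M_q(\cA_1)$ and $f\in M_r(\cA_2)$ act as commuting operators on $\cH^{qr}=\C^q\otimes\C^r\otimes\cH$. Let $D^\pm_{e,f}$ be the two components of the odd Fredholm operator
\begin{equation*}
 D_{e,f}:=\sigma_1(e)\sigma_2(f)D:\ ef\,\cV^{qr}\longrightarrow\sigma_1(e)\sigma_2(f)\cH^{qr}.
\end{equation*}
The index pairing between $K_0(\cA_1)\otimes\Q$ and $K_0(\cA_2)\otimes\Q$ is the bilinear form given by
\begin{equation}\label{eq:pairing}
 ([e],[f])_{D,\sigma}=\tfrac12\big(\ind D^+_{e,f}-\ind D^-_{e,f}\big).
\end{equation}
This is the value at $[e\otimes f]$ of the index map of~\cite{CM1,PW2}. For ordinary spectral triples it is the usual index pairing $\ind D^+_{e,f}$.

\begin{definition}[\cite{PW}]
The two triples are in Poincar\'e duality if they satisfy~(\ref{eq:order}) and the pairing~(\ref{eq:pairing}) is nondegenerate.
\end{definition}

\section{$\sigma$-Connections and Coupled Operators}\label{sec:conn}
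In this section, we recall the operator whose eigenvalues are to be estimated, and we compute it in coordinates. We fix a twisted spectral triple $(\cA,\cH,D)_\sigma$ with $\sigma(a)=kak^{-1}$, where $k\in\cA$ is positive and invertible, and we set $\Omega^1=\Omega^1_{D,\sigma}(\cA)$.

A \emph{Hermitian module} is a finitely generated projective right $\cA$-module $\cE$ with an $\cA$-valued sesquilinear form such that $(\xi,\xi)\geq0$ and $\xi\mapsto(\xi,\cdot)$ is a bijection onto $\operatorname{Hom}_\cA(\cE,\cA)$. The space $\cH(\cE)=\cE\otimes_\cA\cH$ has the inner product $\langle\xi\otimes\zeta,\xi'\otimes\zeta'\rangle=\langle\zeta,(\xi,\xi')\zeta'\rangle$.

A \emph{$\sigma$-translation} of $\cE$ is a module $\cE^\sigma$ with a linear bijection $\sigma^\cE:\cE\to\cE^\sigma$ such that $\sigma^\cE(\xi a)=\sigma^\cE(\xi)\sigma(a)$. A \emph{$\sigma$-connection} is a linear map $\nabla:\cE\to\cE^\sigma\otimes_\cA\Omega^1$ such that $\nabla(\xi a)=(\nabla\xi)a+\sigma^\cE(\xi)\otimes[D,a]_\sigma$. Its \emph{coupled operator} is
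\begin{equation}\label{eq:coupled}
 D_\nabla:\cE\otimes_\cA\cV\longrightarrow\cE^\sigma\otimes_\cA\cH,\qquad
 D_\nabla(\xi\otimes\zeta)=\sigma^\cE(\xi)\otimes D\zeta+(\nabla\xi)\zeta.
\end{equation}
The formula $\fs(\sigma^\cE(\xi))=\xi k^{-1}$ defines a module isomorphism $\fs:\cE^\sigma\to\cE$. We put $\widetilde\nabla=(\fs\otimes1)\nabla$, and we extend the metric by $(\xi,\eta\otimes\alpha)=(\xi,\eta)\alpha$ and $(\xi\otimes\alpha,\eta)=\alpha^*(\xi,\eta)$ for $\alpha\in\Omega^1$.

\begin{definition}[\cite{PW}]
The $\sigma$-connection $\nabla$ is $\sigma$-Hermitian if
\begin{equation}\label{eq:herm}
 (\xi,\widetilde\nabla\eta)-(\widetilde\nabla\xi,\eta)=[D,k^{-1}(\xi,\eta)]_\sigma\qquad\text{for all $\xi,\eta\in\cE$}.
\end{equation}
The $\fs$-eigenvalues of $D_\nabla$ are the eigenvalues of $(\fs\otimes1)D_\nabla$, and $\lambda_1(D_\nabla)$ denotes one of least absolute value.
\end{definition}

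The next lemma is standard (cf.~\cite[VI.1]{Co}). We include a proof for completeness.

\begin{lemma}\label{lem:proj}
Every Hermitian module is isometrically isomorphic to a module $p\cA^q$, where $p=p^*=p^2\in M_q(\cA)$, with the metric $(\xi,\eta)=\xi^*\eta$.
\end{lemma}
\begin{proof}
Write $\cE=e\cA^q$ with $e^2=e$, and define $g\in M_q(\cA)$ by $(ex,ey)=x^*gy$. A matrix with $x^*gx\geq0$ for all columns $x$ is positive~\cite[Lemma~IV.3.2]{Ta}, so $g\geq0$. Each coordinate function on $\cE$ has the form $(\eta,\cdot)$, so $e=hg$ for some matrix $h$, and $e^*e\leq\|h\|^2\|g\|\,g$. Hence $G:=g+(1-e)^*(1-e)\geq c$ for some $c>0$.

The form $x^*Gy$ extends the metric to $\cA^q$, and $e$ is symmetric for it. Apply the Gram-Schmidt process to the standard basis. This is possible because each vector $x$ to be normalized has a coordinate equal to $1$, so that $x^*Gx\geq c$ and $(x^*Gx)^{-1/2}\in\cA$. Take for $p$ the matrix of $e$ in the resulting orthonormal basis.
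\end{proof}

\begin{proposition}\label{prop:matrix}
Let $\nabla$ be a $\sigma$-Hermitian $\sigma$-connection on $\cE=p\cA^q$, with $p$ as above. Then $(\fs\otimes1)D_\nabla$ is unitarily equivalent to
\begin{equation}\label{eq:T}
 T=pk^{-1}D+A:\ p\cV^q\longrightarrow p\cH^q,
\end{equation}
for some $A=pA\in M_q(\Omega^1)$. The operator $T$ is selfadjoint and has compact resolvent.
\end{proposition}
\begin{proof}
Let $p_1,\dots,p_q$ be the columns of $p$. The map $\xi\otimes\zeta\mapsto\xi\zeta$ is a unitary from $\cH(\cE)$ onto $p\cH^q$, with inverse $u\mapsto\sum p_j\otimes u_j$. The same formulas identify $\cE\otimes_\cA\cV$ with $p\cV^q$, and $\cE\otimes_\cA\Omega^1$ with $p(\Omega^1)^q$. Let $A$ be the matrix with columns $\widetilde\nabla p_j$. Applying~(\ref{eq:coupled}) to $\sum p_j\otimes u_j$ gives~(\ref{eq:T}).

For $\xi=p_i$ and $\eta=p_j$, condition~(\ref{eq:herm}) is the $(i,j)$ entry of $A-A^*=Dk^{-1}p-pk^{-1}D$. Thus
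\begin{equation*}
 pk^{-1}D+A=Dk^{-1}p+A^*\qquad\text{on $\cV^q$}.
\end{equation*}
This shows that $T$ is symmetric. As $A^*=A^*p$, it also shows that $pk^{-1}D+A=Tp$ on $\cV^q$. So if $v\in\dom T^*\subset p\cH^q$, then
\begin{equation*}
 \langle Du,k^{-1}v\rangle=\langle Tpu-Au,v\rangle=\langle u,T^*v-A^*v\rangle\qquad\text{for all $u\in\cV^q$}.
\end{equation*}
Since $D$ is selfadjoint, $k^{-1}v\in\cV^q$, and so $v\in p\cV^q$. Hence $T$ is selfadjoint. By the open mapping theorem $(T+i)^{-1}$ is bounded from $p\cH^q$ to $p\cV^q$, so it is compact on $p\cH^q$.
\end{proof}

In particular, if $\lambda_1(D_\nabla)\neq0$, then $T$ is bijective and
\begin{equation}\label{eq:gap}
 \|T^{-1}\|=|\lambda_1(D_\nabla)|^{-1}.
\end{equation}

\section{The Vafa-Witten Inequality. Main Result}\label{sec:main}
In this section, we deduce the inequality from the following elementary lemma.

\begin{lemma}\label{lem:key}
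Let $\cK$, $\cK'$ be Hilbert spaces and let $T:\dom T\subset\cK\to\cK'$ be a linear bijection with bounded inverse. Let $f$, $f'$ be idempotents on $\cK$, $\cK'$, with $f$ preserving $\dom T$. Suppose that $R=Tf-f'T$ is bounded and $\|R\|\,\|T^{-1}\|<1$. Then $f'T$ maps $f(\dom T)$ bijectively onto $f'\cK'$.
\end{lemma}
\begin{proof}
The operators $T\pm R=(1\pm RT^{-1})T$ are bijective, by the Neumann series. Since $f$ and $f'$ are idempotent,
\begin{equation*}
 f'Tf=(T-R)f=f'(T+R).
\end{equation*}
The first equality gives injectivity on $f(\dom T)$, and the second shows that the range is $f'\cK'$.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that a twisted spectral triple $(\cA_1,\cH,D)_{\sigma_1}$ satisfies the following conditions.
\begin{enumerate}
\item[(i)] It has finite topological type.
\item[(ii)] There is a positive invertible $k\in\cA_1$ with $\sigma_1(a)=kak^{-1}$ for all $a\in\cA_1$.
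\item[(iii)] It has a Poincar\'e dual $(\cA_2,\cH,D)_{\sigma_2}$.
\end{enumerate}
Then there is $C>0$ such that
\begin{equation*}
 |\lambda_1(D_\nabla)|\leq C\|k^{-1}\|
\end{equation*}
for every Hermitian module $\cE$ with $[\cE]\neq0$ in $K_0(\cA_1)\otimes\Q$ and every $\sigma_1$-Hermitian $\sigma_1$-connection $\nabla$ on $\cE$. Any $C\geq\max_j\|[D,f_j]_{\sigma_2}\|$ will do, where $f_1,\dots,f_N$ are idempotent matrices over $\cA_2$ whose classes span $K_0(\cA_2)\otimes\Q$.
\end{theorem}
\begin{proof}
By (i) and (iii), $K_0(\cA_2)\otimes\Q$ is finite dimensional, so such idempotents exist. Given $(\cE,\nabla)$, take $p$, $A$ and $T$ from Lemma~\ref{lem:proj} and Proposition~\ref{prop:matrix}. As $[p]\neq0$ and the pairing is nondegenerate, one of the $f_j$, say $f\in M_r(\cA_2)$, satisfies $([p],[f])_{D,\sigma}\neq0$. Put $f'=\sigma_2(f)$, and suppose for contradiction that
\begin{equation*}
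 |\lambda_1(D_\nabla)|>\|k^{-1}\|\,\|[D,f]_{\sigma_2}\|.
\end{equation*}

Let $T$ act diagonally on $(p\cH^q)^r=p\cH^{qr}$. The idempotents $f$ and $f'$ commute with $p$ and $k$, and $Af=f'A$ by~(\ref{eq:forms}). Therefore
\begin{equation*}
 R:=Tf-f'T=pk^{-1}[D,f]_{\sigma_2}.
\end{equation*}
Since $\|p\|\leq1$, it follows from~(\ref{eq:gap}) that $\|R\|\,\|T^{-1}\|<1$. By Lemma~\ref{lem:key}, $f'T$ maps $pf\,\cV^{qr}$ bijectively onto $pf'\cH^{qr}$. Multiplying by $k$ and using $kp=\sigma_1(p)k$, we find that
\begin{equation*}
 kf'T=D_{p,f}+kf'A:\ pf\,\cV^{qr}\longrightarrow\sigma_1(p)f'\cH^{qr}
\end{equation*}
is bijective. The operator $kf'A$ is odd, and it is compact from $\cV^{qr}$ to $\cH^{qr}$. So both $D^+_{p,f}$ and $D^-_{p,f}$ are compact perturbations of isomorphisms, and have index zero. By~(\ref{eq:pairing}) we get $([p],[f])_{D,\sigma}=0$, contrary to the choice of $f$.
\end{proof}

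\begin{remark}
Suppose that $\cA_1$ has a faithful positive trace $\tau$. The induced homomorphism on $K_0(\cA_1)$ sends the class of a projection $p$ to $\sum\tau(p_{jj})=\sum\tau(p_{ij}^*p_{ij})$, which is positive unless $p=0$. In this case the theorem applies to every nonzero module.
\end{remark}

\section{The Vafa-Witten Inequality. A Counterexample and an Application}\label{sec:appl}
In this section, we show that the condition on $[\cE]$ cannot be omitted, and we apply Lemma~\ref{lem:key} to pseudo-inner twistings.

\subsection{Modules with trivial class}
The following example satisfies all the hypotheses of~\cite[Theorem~10.1]{PW}, with $k=1$ and $\sigma_2=\operatorname{id}$.

\begin{proposition}\label{prop:counter}
There is an ordinary spectral triple of finite topological type, with an ordinary Poincar\'e dual, that has for each $n\geq1$ a nonzero Hermitian module with a Hermitian connection $\nabla_n$ such that $|\lambda_1(D_{\nabla_n})|=n$.
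\end{proposition}
\begin{proof}
Let $(\delta_n)_{n\geq1}$ be the standard basis of $\ell^2$, and set $S\delta_n=\delta_{n+1}$ and $\Lambda\delta_n=n\delta_n$. Let $\cT=C^*(S)$ be the Toeplitz algebra and $\chi$ its character with $\chi(S)=1$. Put
\begin{equation*}
 \cH^+=\ell^2\oplus\C,\qquad\cH^-=\ell^2,\qquad D^+(u,z)=\Lambda u,\qquad D^-=(D^+)^*,
\end{equation*}
where $\cT$ acts on $\C$ through $\chi$. Let $\cA_1$ consist of the $a\in\cT$ that preserve $\dom D$ and have $[D,a]$ bounded. This $*$-algebra is dense in $\cT$, since $[\Lambda,S]=S$. Like every such Lipschitz algebra, it is closed under holomorphic functional calculus and has the same $K_0$-group as its closure (see~\cite{BC}). Thus $K_0(\cA_1)=K_0(\cT)$, which is infinite cyclic and generated by $[1]$ (see~\cite[\S7.5]{Mu}). Take $\cA_2=\C$. Then~(\ref{eq:order}) holds trivially and the pairing of $[1]$ with $[1]$ is $\ind D^+=1$, so we have Poincar\'e duality.

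The element $e_n=S^{n-1}(1-SS^*)(S^*)^{n-1}$ of $\cA_1$ is the projection onto $\C\delta_n$ in each copy of $\ell^2$, and $\chi(e_n)=0$. It therefore commutes with $D$. The connection $\nabla_n\xi=e_n\otimes[D,\xi]$ on $e_n\cA_1$ is Hermitian, because $\xi^*[D,\eta]-[D,\xi]^*\eta=[D,\xi^*\eta]$. Its coupled operator is the restriction of $D$ to $e_n\cH=\C\delta_n\oplus\C\delta_n$, whose eigenvalues are $\pm n$.
\end{proof}

\subsection{Pseudo-inner twistings}
Let $(\cA_1,\cH,D)$ be an ordinary spectral triple. A \emph{pseudo-inner twisting}~\cite{PW} is an even positive invertible operator $\omega=\omega^+\oplus\omega^-$ with $\omega\cV=\cV$, for which there are commuting positive invertible elements $k^\pm\in\cA_1$ such that
\begin{equation*}
 \omega^\pm a(\omega^\pm)^{-1}=\sigma^\pm(a):=k^\pm a(k^\pm)^{-1}\quad\text{on $\cH^\pm$},\qquad a\in\cA_1.
\end{equation*}
Set $k=k^+k^-$, $\sigma(a)=kak^{-1}$ and $D_\omega=\omega D\omega$. Since $\sigma(a)\omega^\mp=\omega^\mp\sigma^\pm(a)$, we have
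\begin{equation}\label{eq:omega}
 [D_\omega^\pm,a]_\sigma=\omega^\mp[D^\pm,\sigma^\pm(a)]\omega^\pm,
\end{equation}
and $(\cA_1,\cH,D_\omega)_\sigma$ is a twisted spectral triple.

\begin{theorem}\label{thm:pseudo}
Suppose that $(\cA_1,\cH,D)$ has finite topological type and an ordinary Poincar\'e dual $(\cA_2,\cH,D)$. Let $C=\max_j\|[D,f_j]\|$, with $f_j$ as in Theorem~\ref{thm:main}. Then
\begin{equation*}
 |\lambda_1((D_\omega)_\nabla)|\leq C\,\|k^{-1}\|\,\|\omega^+\|\,\|\omega^-\|
\end{equation*}
for every pseudo-inner twisting $\omega$, every Hermitian module $\cE$ with $[\cE]\neq0$ in $K_0(\cA_1)\otimes\Q$, and every $\sigma$-Hermitian $\sigma$-connection $\nabla$ on $\cE$.
\end{theorem}
\begin{proof}
Let $T=pk^{-1}D_\omega+A$ be given by Proposition~\ref{prop:matrix}. Put $e=\sigma^+(p)$ and $W=k^{-1}\omega^-$. Then $aW=W\sigma^+(a)$ for $a\in\cA_1$, so~(\ref{eq:omega}) gives
\begin{equation*}
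 a[D^+_\omega,b]_\sigma=W\sigma^+(ak)[D^+,\sigma^+(b)]\,\omega^+\qquad\text{for $a,b\in\cA_1$}.
\end{equation*}
It follows that $T^+=WQ\,\omega^+$, where
\begin{equation*}
 Q=eD^++B:\ e(\cV^+)^q\longrightarrow e(\cH^-)^q
\end{equation*}
and $B=eB$ is the restriction of a matrix over $\Omega^1_{D,\operatorname{id}}(\cA_1)$. Here $\omega^+$ maps $p(\cV^+)^q$ onto $e(\cV^+)^q$, and $W$ maps $e(\cH^-)^q$ onto $p(\cH^-)^q$.

Suppose that the inequality fails. Then $Q$ has the inverse $\omega^+(T^+)^{-1}W$, and $C\|Q^{-1}\|<1$ by~(\ref{eq:gap}). Let $f\in M_r(\cA_2)$ be any of the $f_j$. It commutes with $B$ by~(\ref{eq:forms}), and $[D,f]$ commutes with $e$ by~(\ref{eq:order}) and the Jacobi identity. So $Qf-fQ$ is a restriction of $[D,f]$, and has norm at most $C$. By Lemma~\ref{lem:key}, $fQ=D^+_{e,f}+fB$ is a bijection from $ef(\cV^+)^{qr}$ onto $ef(\cH^-)^{qr}$. As $fB$ is compact between these spaces, $\ind D^+_{e,f}=0$. Thus $[e]=[\cE]$ pairs trivially with every $[f_j]$, which contradicts Poincar\'e duality.
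\end{proof}

\begin{remark}
In~\cite[Theorem~10.3]{PW} the operator $\omega$ must also be pseudo-inner for $\cA_2$, with associated elements $k_2^\pm$. The bound there has the extra factor $\|h\|\|h^{-1}\|(1+\|h^{-1}[D^+,h]\|)$, where $h=(k_2^+)^{1/2}(k_2^-)^{-1/2}$.
\end{remark}

\begin{example}
On a noncommutative torus $\cA_\theta$, consider the ordinary spectral triple of a conformal weight with Weyl factor $\kappa$. It is unitarily equivalent to the twisting of the flat triple in which $\omega^+$ is right multiplication by $\kappa$, $\omega^-=1$ and $k^\pm=1$ (see~\cite{CM2}). The flat triple has finite topological type and satisfies Poincar\'e duality~\cite[VI.4.$\beta$]{Co}. Theorem~\ref{thm:pseudo} therefore gives $|\lambda_1|\leq C_\theta\|\kappa\|$. Unlike the bound of~\cite[Theorem~11.6]{PW}, this involves no derivative of the Weyl factor.
\end{example}

\end{document}
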